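\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\coo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[Curves on smooth surfaces]{Curves on smooth surfaces in $\PP^3$ are connected to extremal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
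Lella and Schlesinger proved that every effective divisor on a smooth quadric lies in the connected component of the extremal curves in the Hilbert scheme of locally Cohen-Macaulay curves in $\PP^3$. We prove that, in characteristic zero, this holds on every smooth surface in $\PP^3$, whatever the degree of the surface and the multiplicities of the divisor. We also show that a curve of embedding dimension at most two that contains no double line specializes to a locally Cohen-Macaulay curve in a double plane.
\end{abstract}

\maketitle

\section{Introduction}

Liaison theory leads to nonreduced curves even when one starts from smooth ones, because the minimal curves of a biliaison class need not be reduced. Accordingly, a \emph{curve} in this paper is a locally Cohen-Macaulay closed subscheme of $\PP^3$ of pure dimension one, and $H_{d,g}$ is the Hilbert scheme of curves of degree $d$ and arithmetic genus $g$. Martin-Deschamps and Perrin \cite{MDP} found in every nonempty $H_{d,g}$ an irreducible component made of the curves with the largest cohomology, the \emph{extremal} curves. We say that a curve is \emph{connected to an extremal curve} if it lies in the same connected component of $H_{d,g}$ as these. Hartshorne \cite{hconn,hconn2} asked which curves have this property, and in particular whether they all do.

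We recall the results that are closest to ours. The property holds for curves of degree at most four \cite{nthree,ns}, for arithmetically Cohen-Macaulay (ACM) curves \cite{hconn}, for curves in a double plane \cite{2h}, and for curves in the biliaison class of an extremal curve \cite{footnote}. Lella and Schlesinger \cite{LS} specialized $d$ disjoint lines on a smooth quadric to an extremal curve by means of the weight vector $(d,2,1,1)$, and so proved it for every curve on a smooth quadric. Hartshorne, Lella and Schlesinger \cite{HLS} then determined the scope of this specialization. It applies to the curves $C$ satisfying the following condition:
\begin{itemize}
\item[$(*)$] there is a point $p$ such that every line $N$ through $p$ has $\deg (C\cap N)\leq 2$, equality holds for finitely many $N$, and for each of these some planar double structure on $N$ meets $C$ in degree at most $3$.
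\end{itemize}
They showed that an irreducible component of $H_{d,g}$ contains an extremal curve if and only if its general member satisfies $(*)$. In characteristic zero, reduced curves with planar singularities satisfy $(*)$, and so in particular do reduced curves on smooth surfaces. On the other hand, $(*)$ fails for every divisor on a smooth surface that contains twice a nonplanar curve, and there are divisors none of whose small deformations satisfies it (Example \ref{ex}).

Our main result removes all restrictions on the divisor. We work over $\C$; the statements extend to algebraically closed fields of characteristic zero by the Lefschetz principle.

\begin{thm}\label{main}
Every curve that lies on a smooth surface in $\PP^3$ is connected to an extremal curve.
\end{thm}

In most cases the connection begins with an explicit specialization, for which smoothness of the surface is needed only locally. Call a curve \emph{locally planar} if it has embedding dimension at most two at every point. In Section \ref{three} we attach to such a curve an integer $r\geq 1$, which equals $1$ if the curve is reduced.

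\begin{thm}\label{double}
Let $C$ be a locally planar curve of degree $d\geq 2$ that contains no double line. In general coordinates, the initial ideal of $C$ for the weight vector $(d-2r+2,2,1,1)$ defines a locally Cohen-Macaulay curve in the double plane $x^2=0$, and $C$ is connected to an extremal curve.
\end{thm}

If such a curve is minimal, it follows that every curve of its biliaison class is connected to an extremal curve (Corollary \ref{bil}). The case $r=1$ is the specialization of \cite{LS,HLS}, and we take from those papers the use of weights and of monoids.

In Section \ref{two} we show that a curve is connected to an extremal curve if its sections by a pencil of planes satisfy two maximal rank conditions. In Section \ref{three} we express these conditions by Hankel matrices of residues. Differentiating the residues, we show that when $3r\leq d+2$ the conditions fail only if the plane sections have many collinear points, and we deduce Theorem \ref{double}. On a smooth surface, the remaining cases come from multiple lines. In Section \ref{four} we use the negative self-intersection of these lines to deform the embedding of the curve, and we prove Theorem \ref{main}.

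\section{Extremal curves}\label{two}

The Rao module of a curve $C$ is $\bigoplus_n H^1(\mathcal I_C(n))$. We rely on the following result.

\begin{thm}[\cite{hconn,footnote}]\label{known}
Every ACM curve, and every curve in the biliaison class of an extremal curve, is connected to an extremal curve.
\end{thm}

This applies to any curve whose Rao module is a twist of
\begin{equation}\label{koszul}
\C[x,y,z,w]/(x,y,F,G),
\end{equation}
where $F,G\in\C[z,w]$ are forms without common zeros. Indeed, if the module is zero the curve is ACM. Otherwise we may assume $1\leq\deg F\leq\deg G$. Then $(x^2,xy,y^e,xG-y^{e-1}F)$, with $e=\deg G-\deg F+2$, defines an extremal curve whose Rao module is a twist of \eqref{koszul} \cite{MDP,LS}. Curves with the same Rao module up to twist are in the same biliaison class \cite{rao}.

Let $p=[1:0:0:0]$ and let $M$ be the line $z=w=0$. The projection $\pi=[z:w]$ identifies $\PP^3\setminus M$ with the spectrum over $\PP^1$ of
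$$\cP=\bigoplus_{i,j\geq0}\coo_{\PP^1}(-i-j)\,x^iy^j .$$
Curves $C$ of degree $d$ disjoint from $M$ correspond to quotient algebras $\cA=\pi_*\coo_C$ of $\cP$ that are locally free of rank $d$. A point of $\PP^1$ is a plane $K\supset M$. The fiber of $\cA$ at this point is the algebra $A_K$ of $C\cap K$, a quotient of the coordinate ring $\C[x,y]$ of $K\setminus M$.

\begin{defn}
Let $V_-\subset V_+\subset\C[x,y]$ be subspaces spanned by monomials, of dimensions $d-1$ and $d+1$. They form an \emph{initial pair} if there are positive integer weights for $x$ and $y$, and an integer $n$, such that the monomials in $V_+$ have weight $\leq n$ and the monomials not in $V_-$ have weight $\geq n$. A plane $K\supset M$ is \emph{good} if $V_-\to A_K$ is injective and $V_+\to A_K$ is surjective.
\end{defn}

\begin{prop}\label{criterion}
Let $C$ be a curve disjoint from $M$. Suppose that, for some initial pair, every plane through $M$ is good. Then the initial ideal of $C$ for the given weights, with $z$ and $w$ of weight zero, defines a curve on which all monomials of weight $>n$ vanish. Furthermore $C$ is connected to an extremal curve.
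\end{prop}

\begin{proof}
Grade $\cP$ by weight, and let $\cV_\pm\subset\cP$ be the summands given by the monomials of $V_\pm$. Then $\cP_{<n}\subset\cV_-\subset\cV_+\subset\cP_{\leq n}$. By hypothesis $\cV_-$ is a subbundle of $\cA$, with invertible quotient $\cL$, and $\cV_+$ maps onto $\cA$.

Filter $\cA$ by the images of the sheaves $\cP_{\leq i}$. The Rees algebra of this filtration is the flat family over $\mathbb A^1$ that joins $C$ to its initial scheme. The associated graded algebra is $\cP_{<n}\oplus\cQ$, where $\cQ=\cA/\cP_{<n}$ is a locally free quotient of $\cP_n$. This proves the first statement.

Every locally free quotient $\cQ'$ of $\cP_n$ defines a curve with algebra $\cP_{<n}\oplus\cQ'$. Write $\cP_n=\cP'\oplus\cP^0\oplus\cP''$, according to whether a monomial is in $V_-$, in $V_+\setminus V_-$, or outside $V_+$. Filter $\cQ$ by the images of $\cP'\subset\cP'\oplus\cP^0\subset\cP_n$. A second Rees construction deforms $\cQ$, through locally free quotients of $\cP_n$, to $\cP'\oplus\cL$. Here $\cP^0$ maps onto $\cL$ and $\cP''$ maps to zero.

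Thus $C$ is connected to a curve $E$ with $\pi_*\coo_E=\cV_-\oplus\cL$. The Rao module of $E$ is the cokernel of $H^0_*(\cP)\to H^0_*(\pi_*\coo_E)$, that is, of $H^0_*(\cP^0)\to H^0_*(\cL)$. It is killed by $x$ and $y$, and the surjection $\cP^0\to\cL$ is given by two forms without common zeros. So the module is a twist of \eqref{koszul}, and Theorem \ref{known} applies.
\end{proof}

We now describe the initial pairs we need. Put
$$V(a,b,c)=\C[y]_{<a}\oplus x\,\C[y]_{<b}\oplus x^2\,\C[y]_{<c},\qquad V(a,b)=V(a,b,0).$$
Let $1\leq r\leq d/2$ and $\tau=3r-d$, so that $\tau\leq r$. If $\tau\leq2$ we take
\begin{equation}\label{tworows}
V_-=V(d-r,r-1),\quad V=V(d-r,r),\quad V_+=V(d-r+1,r).
\end{equation}
Give $x$ and $y$ the weights $d-2r+1$ and $1$. Then $y^{d-r}$ and $xy^{r-1}$ have weight $n=d-r$, while $x^2$ has weight $n+2-\tau$. So the pair is initial.

If $\tau\geq3$ we put $n_2=\lfloor(\tau+1)/3\rfloor$, $n_1=r-n_2$ and $n_0=d-r$. Then
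\begin{equation}\label{num}
n_2\geq1,\qquad 2n_2+1\leq\tau,\qquad |3n_1-d|\leq1,\qquad 3n_2\leq n_0+1 .
\end{equation}
We take
\begin{equation}\label{threerows}
V_-=V(n_0,n_1,n_2-1),\quad V=V(n_0,n_1,n_2),\quad V_+=V(n_0+1,n_1,n_2).
\end{equation}
Give $x$ and $y$ the weights $n_0-n_2+1$ and $2$. Then $y^{n_0}$ and $x^2y^{n_2-1}$ have weight $n=2n_0$. The monomials $xy^{n_1-1}$ and $xy^{n_1}$ have weights $n+3n_1-d\mp1$, and $x^3$ has weight $>n$. So this pair is initial too.

In both cases, a plane $K$ is good if $V\to A_K$ is bijective.

\section{Specializations to the double plane}\label{three}

In this section $C$ is a locally planar curve of degree $d\geq2$. Near each of its points, $C$ is a divisor on a smooth surface germ. We write $m_D$ for the multiplicity of $C$ along a component $D$ of $C_\red$, and $T_PC$ for the embedded tangent space at $P$. The first lemma uses the classical method of foci, for which see \cite{CC}.

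\begin{lemma}\label{foci}
Consider an irreducible family of smooth rational curves of degree $a$ whose union is dense in $\PP^3$. Its general member $R$ satisfies $\deg(R\cap C)\leq4a-2$.
\end{lemma}

\begin{proof}
Pass to a general two dimensional subfamily with smooth base, so that the total space maps generically finitely to $\PP^3$. The ramification divisor has degree $\deg \mathcal N_R=4a-2$ on $R$. Over a small general open subset of the base, the inverse image of $C$ is a divisor $\sum\mu_i\Sigma_i$, where the $\Sigma_i$ are disjoint sections and $\sum\mu_i=\deg(R\cap C)$.

Let $\varepsilon$ be an equation of $\Sigma_i$ at a general point. Choose local coordinates $v_1,v_2,v_3$ on $\PP^3$ so that $v_1$ vanishes on $C$ and $v_2$ vanishes on the image of $\Sigma_i$, which is a point or a smooth branch of $C_\red$. Their pullbacks are divisible by $\varepsilon^{\mu_i}$ and $\varepsilon$. Hence the pullback of $dv_1\wedge dv_2\wedge dv_3$ is divisible by $\varepsilon^{\mu_i}$, and the ramification divisor contains $\sum\mu_i\Sigma_i$.
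\end{proof}

A \emph{chord} is a line $N\not\subset C$ with $\deg(N\cap C)\geq2$. Chords depend on at most two parameters. Those that are tangent to $C_\red$ or pass through one of its singular points depend on at most one. Also, only finitely many planes contain a subcurve of $C$ of degree $\geq2$.

A general point $p$ lies on none of these planes and on finitely many chords $N$. By Lemma \ref{foci} each has $\deg(N\cap C)=2$, and it meets $C$ only at smooth points of $C_\red$. There are two kinds.
\begin{itemize}
\item A \emph{secant} chord joins points of components $D$ and $D'$, possibly equal, such that $D\cup D'$ is not in a plane. Its \emph{order} is $\min(m_D,m_{D'})$.
\item A \emph{tangent} chord lies in $T_PC$, where $P$ is on a component $D$ with $m_D\geq2$. Its \emph{order} is $\lfloor m_D/2\rfloor$, and we put $D'=D$.
\end{itemize}

\begin{defn}
The integer $r=r(C)$ is the maximum of $1$ and the orders of the chords through a general point.
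\end{defn}

We have $2r\leq d$. For a chord of order $r$,
\begin{equation}\label{3r}
3r\leq d\quad\text{unless $D$ and $D'$ are both lines.}
\end{equation}

Let $M$ be a general line through $p$, and choose coordinates as in Section \ref{two}. Then $M$ misses $C$. The planes of the form $T_PC$ depend on at most one parameter, so $C\cap K$ is curvilinear for every $K\supset M$. Each such $K$ contains at most one member of the finite set formed by the chords through $p$ and the singular points of $C_\red$. If it contains a chord $N$ through $p$, it is transverse to $C_\red$ at the points of $N\cap C$.

By Nakayama's lemma $A_K=B+xB$, where $B$ is the subalgebra generated by $y$. Put $\rho=\dim A_K/B$. If $K$ contains no chord through $p$, then $\rho=0$. If it contains the chord $y=0$, the factor of $A_K$ supported on the chord is
$$\C[y]/(y^{m_D})\times\C[y]/(y^{m_{D'}})\qquad\text{or}\qquad \C[u]/(u^{m_D})\ \text{ with }\ (y)=(u^2),$$
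and $\rho$ is the order of the chord. In particular $\rho\leq r$.

We will need the following linear algebra for any algebra $A=B+xB$ of finite dimension $\nu$, where $B=\C[y]/(\Gamma)$ is the subalgebra generated by $y$. Write $A/B\cong\C[y]/(\zeta)$ and $\rho=\deg\zeta$. Since $x\zeta\in B$, we can define
$$\Phi(g)=\sum\Res\frac{x\zeta\, g\,dy}{\Gamma}\qquad(g\in\C[y]),$$
the sum being over the zeros of $\Gamma$. The residue pairing on $B$ is perfect, and the orthogonal of $\C[y]_{<a}$ is $\C[y]_{<\nu-\rho-a}$. So, for $a\leq\nu-\rho$ and $G\in\C[y]$,
\begin{equation}\label{pade}
xG\in\C[y]_{<a}\text{ in }A\iff G=\zeta G_1\text{ with }\Phi\big(G_1\,\C[y]_{<\nu-\rho-a}\big)=0 .
\end{equation}
If also $b\geq\rho$, it follows that $V(a,b)\to A$ has maximal rank if and only if the Hankel matrix $(\Phi(y^{i+j}))$ of size $(b-\rho)\times(\nu-\rho-a)$ has maximal rank.

Consider the pair \eqref{tworows}. If $\rho<r$, the matrices of $V_-$ and $V_+$ are transposes of each other. If $\rho=r$, then $V\to A_K$ is bijective. Hence \emph{$K$ is good if and only if $V(d-r,r-1)\to A_K$ is injective}. For $r=1$ this always holds.

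The next lemma is the central step: it turns a relation of degree $d-r-1$ into one of degree $r-1$. The idea of moving the plane is familiar from the Grauert-M\"ulich theorem and from Strano's lifting method \cite{strano}.

\begin{lemma}\label{key}
Let $r\geq2$ and let $p$ be general. Suppose that a general line $M$ through $p$ lies in a plane $K$ for which $V(d-r,r-1)\to A_K$ is not injective. Then, for infinitely many planes $K$ through $p$, the scheme $C\cap K$ is finite and lies on a curve in $K$ of degree $r-1$ with multiplicity exactly $r-2$ at $p$.
\end{lemma}

\begin{proof}
Projection from $p$ identifies a pair $M\subset K$ with a flag $q\in\ell\subset\PP^2$. The locus where injectivity fails has an irreducible component $X$ that dominates the plane of the points $q$. Infinitely many lines $\ell$ occur in $X$, so it suffices to find the required curve at a general point of $X$.

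We now fix coordinates with $p=[1:0:0:0]$ that are not adapted to $M$. Near a general point of $X$ we may assume that $q$ and the image of $C\cap K$ lie in the chart $w=1$, that $\ell$ is the line $z=\alpha+\beta y$, and that $q$ is its point $y=t$. Thus $(\alpha,\beta,t)$ are local coordinates on the flag variety. After homogenizing in degree $d-r-1$ and passing to this chart, the elements of $V(d-r,r-1)$ become
$$F+x(y-t)^{d-2r}G,\qquad \deg F\leq d-r-1,\quad\deg G\leq r-2 .$$

If $\rho=0$ at the general point of $X$, let $Y$ be a small connected neighborhood of that point in $X$. If $\rho>0$, then $\ell$ passes through the image of a fixed chord. As $\dim X\geq2$, the point $q$ is then free to move on $\ell$. In this case we fix $\ell$ and let $Y$ be a small disc in the $t$-line.

Put $n=d-2\rho-3$. Say that a pair of nonnegative integers $(i,\kappa)$ \emph{occurs} at a point of $Y$ if there is a polynomial $G\neq0$ of degree $\leq i$ such that
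\begin{equation}\label{occ}
\Phi\big((y-t)^\kappa Gg\big)=0\qquad\text{whenever }\deg g\leq n-\kappa-i .
\end{equation}
By \eqref{pade}, and because $\zeta(t)\neq0$, the pair $(r-2-\rho,\,d-2r)$ occurs everywhere on $Y$. It has $\kappa+2i=n-1$. Among the pairs with $i\leq r-2-\rho$ that occur at a general point of $Y$, choose one with $\kappa+2i$ minimal. Then $G(t)\neq0$, since otherwise $(i-1,\kappa+1)$ would occur.

We claim that $\kappa=0$. Suppose $\kappa\geq1$. On polynomials $g$ of degree $\leq n-\kappa-i+1$, the functional $\Phi((y-t)^{\kappa-1}Gg)$ vanishes on the multiples of $y-t$, so it equals $c\,g(t)$. Here $c\neq0$, since $(i,\kappa-1)$ does not occur.

Choose $G$ holomorphically near a general point of $Y$, and differentiate \eqref{occ} along $Y$ with $g$ fixed. Then substitute $g=Gh$ with $\deg h\leq1$, which is allowed because $i+1\leq n-\kappa-i$. The term containing the derivative $\dot G$ vanishes, by \eqref{occ} with $g=\dot Gh$. If $\rho>0$, only $t$ varies, and $h=1$ gives $\kappa cG(t)=0$, a contradiction.

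If $\rho=0$, the projection maps $C$ isomorphically to a plane curve $\Gamma(y,z)=0$ over a neighborhood of $\ell$. Extending $x$ to a function $\tilde x(y,z)$ near each point of this curve on $\ell$, we have, up to a nonzero factor that does not affect \eqref{occ},
$$\Phi(g)=\oint\frac{\tilde x}{\Gamma}(y,\alpha+\beta y)\,g(y)\,dy .$$
With this normalization $(\partial_\beta\Phi)(g)=\Psi(yg)$, where $\Psi=\partial_\alpha\Phi$. Put $Q=(y-t)^\kappa G^2$. The differentiation shows that the covectors
$$\theta_h=\Psi(Qh)\,d\alpha+\Psi(yQh)\,d\beta-\kappa\,c\,G(t)h(t)\,dt\qquad(\deg h\leq1)$$
are conormal to $X$. The coefficient of $dt$ is nonzero in $\theta_1$ and zero in $\theta_{y-t}$. Since $\dim X\geq2$, it follows that $X$ is a surface and that $\theta_{y-t}=0$. Therefore
$$\theta_1(\partial_\beta-t\partial_\alpha)=\Psi\big((y-t)Q\big)=0 .$$
So $\partial_\beta-t\partial_\alpha$ is tangent to $X$ at its general point. This vector field fixes $q=(t,\alpha+\beta t)$, so the surface $X$ cannot dominate $\PP^2$. The contradiction proves the claim.

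With $\kappa=0$, formulas \eqref{pade} and \eqref{occ} give a relation $x\zeta G=F$ on $C\cap K$, where $\deg(\zeta G)\leq r-2$ and $\deg F\leq\rho+i+1\leq r-1$. Homogenizing it in degree $r-1$ gives the required curve.
\end{proof}

\begin{prop}\label{alt}
Suppose $r\geq2$ and $3r\leq d+2$. If $(p,M)$ is general, every plane through $M$ is good for the pair \eqref{tworows}, unless one of the following holds:
\begin{enumerate}
\item[(i)] infinitely many lines $R\not\subset C$ satisfy $\deg(R\cap C)\geq d-r+2$;
\item[(ii)] $C$ contains a plane curve of degree at least $d-2r+4$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that some plane is not good. The pairs $(p,K)$ given by Lemma \ref{key} include an irreducible family $T$ of dimension $\geq4$ in which $p$ is general. The plane $K$ depends on at least two parameters, so $W=C\cap K$ is curvilinear for a general member of $T$. When $K$ is fixed, $p$ still depends on one or two parameters.

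The curve of Lemma \ref{key} has an equation $xG+F$ with $G\neq0$. Removing the greatest common divisor of $F$ and $G$, we write it as the union of $r-1-a$ lines through $p$ and an irreducible curve $R$ of degree $a\geq1$ with multiplicity $a-1$ at $p$. Each of the lines meets $W$ in degree at most $2$. Hence
\begin{equation}\label{many}
\deg(R\cap C)\geq d-2(r-1-a)\geq r+2a\geq3a+1 .
\end{equation}

If $a\geq3$ we use an argument of Xu \cite{xu}. Fix $K$ and move $p$ along a general arc. Then $R$ moves, because it is singular at $p$. But $R\cap W$ is constant, because $W$ has finitely many subschemes. The derivative of the equation of $R$ defines a curve of degree $a$, different from $R$, that contains $R\cap W$ and has multiplicity $\geq a-2$ at $p$. By B\'ezout's theorem $\deg(R\cap W)\leq a^2-(a-1)(a-2)=3a-2$, contrary to \eqref{many}.

If $a=2$, the smooth conic $R$ passes through the general point $p$, and \eqref{many} contradicts Lemma \ref{foci}.

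So $R$ is a line, and infinitely many lines arise because $K$ depends on at least two parameters. If $p$ is general in $K$, each line through $p$ meets the curvilinear scheme $W$ in degree at most $1$, and we get (i). Otherwise $K$ is a general plane, and $R$ depends on at least two parameters. By \eqref{many} and Lemma \ref{foci} these lines sweep out only a surface, which must then be a plane. A general line of this plane meets $C$ in degree at least $d-2r+4$, and we get (ii).
\end{proof}

\begin{lemma}\label{excl}
Suppose that $C$ contains no double line, or that $C$ lies on a smooth surface of degree $\geq2$. Suppose $r\geq2$, and let $N$ be a chord of order $r$ through a general point, meeting the components $D$ and $D'$. Then \textup{(ii)} does not hold, and \textup{(i)} can hold only if $D$ and $D'$ are both lines.
\end{lemma}

\begin{proof}
Say that a plane $H$ is tangent along $D$ if $T_PC=H$ for general, hence all, $P\in D$. This never happens on a smooth surface of degree $\geq2$, whose Gauss map is finite.

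Assume (ii), and let $H$ be the plane. Then $N\not\subset H$, and the cycle residual to the plane curve in $C$ has degree at most $2r-4$. A component $E$ contributes $m_E\deg E$ to this degree if $E\not\subset H$, and at least $m_E-1$ if $H$ is not tangent along $E$. If $N$ is a tangent chord, then $H$ is not tangent along $D$, and $D$ contributes at least $2r-1$. If $N$ is secant, we may assume $D\not\subset H$. Then $D$ contributes at least $2r$, unless it is a line. If it is a line, then $C$ lies on a smooth surface and $D'\neq D$, so the two components contribute at least $r+(r-1)$. In each case we have a contradiction.

Assume (i), and suppose that $D$ is not a line. Since $C$ is locally planar,
\begin{equation}\label{local}
\deg_P(R\cap C)\leq\sum_E m_E\deg_P(R\cap E)
\end{equation}
at every point $P$. Also $\deg(R\cap E)\leq\deg E$ for each component $E$. As $m_D\geq r$, condition (i) forces $\deg(R\cap D)=\deg D$. So $D$ lies in a plane $H$ that contains all the lines $R$.

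If $H$ is not tangent along $D$, then $C\cap H=D$ near all but finitely many points of $D$. Some $R$ passes through a point of $D$ outside this finite set, since $D$ has no point of multiplicity $\deg D$. There the two sides of \eqref{local} differ by at least $m_D-1\geq r-1$, contrary to (i). So $H$ is tangent along $D$, and we are in the case where $C$ contains no double line. Then $D'$ is not a line either, and the same argument gives $D'\subset H$. For either kind of chord we obtain $N\subset H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{double}]
If $r=1$, then $\tau=3-d\leq1$ and all planes through $M$ are good. If $r\geq2$, a chord of order $r$ meets no component that is a line. Then $\tau\leq0$ by \eqref{3r}, and all planes through $M$ are good by Proposition \ref{alt} and Lemma \ref{excl}. In both cases $x^2$ has weight $>n$, and Proposition \ref{criterion} applies. On homogeneous ideals the weight vectors $(d-2r+1,1,0,0)$ and $(d-2r+2,2,1,1)$ have the same effect.
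\end{proof}

\section{The main result}\label{four}

To treat multiple lines we will replace the coordinate $x$ with another section of $\coo_C(1)$. The next two lemmas describe the effect on one plane section. In them $A=B+xB$, $\nu$, $\zeta$ and $\rho$ are as in \eqref{pade}, $J$ is an ideal of $A$, and polynomials are evaluated at $(x',y)$ with $x'$ in the affine space $x+J$.

\begin{lemma}\label{hankel}
Let $b\geq\rho$ and $i=\min(b,\nu-a)$. If $i\leq\rho+\dim\zeta J$, then $V(a,b)\to A$ has maximal rank for general $x'$. If $\rho=0$, $a+b\neq\nu$ and $i<\dim J$, it has maximal rank outside a subset of codimension at least two.
\end{lemma}

\begin{proof}
We have $A=B+x'B$ for general $x'$, and for all $x'$ if $\rho=0$. The case $i\leq\rho$ is immediate, so let $h=i-\rho\geq1$. Write $\mu_j=\Phi(y^j)$; these are affine functions of $x'$. The ideal $\zeta J$ of $B$ is generated by $\Gamma/\gamma$, where $\gamma$ has degree $l=\dim\zeta J$. Changing $x'$ adds to $\mu_j$ the number $\sum\Res(fy^j\,dy/\gamma)$, with $f$ arbitrary. So $\mu_0,\dots,\mu_{l-1}$ take arbitrary values. When $\mu_0=\dots=\mu_{h-2}=0$, the minor $\det(\mu_{j+k})_{0\leq j,k<h}$ equals $\pm\mu_{h-1}^h$. Since $h\leq l$, this proves the first statement.

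In the second statement $\mu_0,\dots,\mu_{l-1}$ are coordinates on $x+J$, we have $h<l$, and $\det(\mu_{j+k+1})_{0\leq j,k<h}$ is another maximal minor. Restrict the homogeneous parts of degree $h$ of the two minors to the coordinate plane of $\mu_{h-1}$ and $\mu_h$. The first becomes $\pm\mu_{h-1}^h$, and the second is $\pm\mu_h^h$ modulo $\mu_{h-1}$. Hence the minors have no common factor.
\end{proof}

If $J$ is a cyclic $\C[y]$-module, the kernel of $\zeta$ on $J$ has dimension at most $\rho$. Thus
\begin{equation}\label{cyc}
\rho+\dim\zeta J\geq\dim J .
\end{equation}
The next proof ends with an argument of Terracini type; compare \cite{CM}.

\begin{lemma}\label{terr}
Suppose $\nu=n_0+n_1+n_2$ with $n_2\geq1$. Put $r=n_1+n_2$ and define $V$, $V_\pm$ by \eqref{threerows}. Suppose that $J$ is a cyclic $\C[y]$-module. Put $\sigma=\rho$ if $\zeta J=J$, and $\sigma=0$ otherwise. Assume
$$\rho\leq n_1,\qquad\sigma+\dim J\geq r+n_2,\qquad\dim J^2\geq2n_2+1 .$$
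Then $V\to A$ is bijective for general $x'$. If moreover $\rho=0$ and $\dim J>r+n_2$, both maps $V_\pm\to A$ have maximal rank outside a subset of codimension at least two.
\end{lemma}

\begin{proof}
The $\C[y]$-module $J$ has finitely many submodules, and they are ideals of $A$. We impose two conditions on $x'$.

(a) For every ideal $J'\subset J$ of dimension $n_2+1$, the map $V(n_0,n_1)\to A/J'$ is surjective.

To see that this holds in general, apply Lemma \ref{hankel} to $A/J'$, with $i=n_1-1$. If $\zeta J=J$, then $J\subset B$ and $\zeta$ is unchanged in the quotient. Otherwise we use \eqref{cyc}. Either way, the number $\rho+\dim\zeta J$ computed in the quotient is at least $\sigma+\dim J/J'\geq r-1>i$.

For the second condition, let $J'\subset J$ be an ideal of dimension $n_2$ and put $\bar A=A/\Ann(J/J')$. If $\sigma=0$, let $\tilde A=\bar A$ and $\xi=2x'$. If $\sigma>0$, write $x'^2\equiv h(y)x'$ modulo $B$. The class of $h$ modulo $\zeta$ is independent of $x'$, because $J\subset B$. In this case let $\tilde A=\bar A\times\C[y]/(\zeta)$ and $\xi=(2x',h)$.

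(b) For every such $J'$, evaluation at $(\xi,y)$ embeds $V(n_1,n_2)$ in $\tilde A$.

The algebra $\tilde A$ is generated by $y$ and has dimension $\sigma+\dim J-n_2\geq r$. The image of $J$ in $\bar A$ has dimension at least $\dim J^2-n_2>n_2$. So Lemma \ref{hankel} applies here too. Hence the open set $U\subset x+J$ where $A=B+x'B$ and (a), (b) hold is nonempty. Under the additional hypotheses, its complement has codimension at least two.

Let $x'\in U$, and let $f=F_0+xF_1+x^2F_2$ be a nonzero element of $V_+$ that vanishes in $A$. Then $(F_1,F_2)\neq0$, because $\deg F_0\leq n_0<\dim B$. Put $f_x=F_1+2x'F_2\in A$. If $\dim f_xJ\leq n_2$, then $f_x$ kills $J/J'$ for some $J'$ as in (b). When $\sigma>0$, reducing $f$ modulo $B$ also gives $F_1+hF_2\equiv0$ modulo $\zeta$. This contradicts (b). So $\dim f_xJ>n_2$, and (a) shows that
\begin{equation}\label{span}
\text{$f_xJ$ and the image of $V(n_0,n_1)$ span $A$.}
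\end{equation}

Now let $V'$ be one of $V_-$, $V$, $V_+$. Let $X\subset U$ be a smooth locally closed subvariety on which $V'\to A$ has constant, nonmaximal rank. If $f$ is in the kernel and $\phi$ is a linear form on the cokernel, the covector $\delta\mapsto\phi(f_x\delta)$ on $J$ is conormal to $X$. By \eqref{span} it is nonzero whenever $f$ and $\phi$ are nonzero. So the codimension of $X$ is at least the dimension of the kernel, and at least that of the cokernel. It is therefore at least $1$ for $V$ and at least $2$ for $V_\pm$.
\end{proof}

Let $C$ be a curve on a smooth surface $S$ of degree $s\geq3$, with $r=r(C)\geq2$ and $\tau=3r-d$. Suppose that a chord of order $r$ through a general point meets only components that are lines. Then we have either one line $L_1$, of multiplicity $m_1$ with $\lfloor m_1/2\rfloor=r$, or two skew lines $L_1,L_2$, of multiplicities $m_1,m_2$ with $\min(m_1,m_2)=r$. Let $d'$ be the degree of $C-\sum m_jL_j$, and put $c_j=(C-m_jL_j)\cdot L_j$. Since $E\cdot L_j\leq\deg E$ for every other component $E$, we have
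\begin{equation}\label{cj}
0\leq c_j\leq d'\leq d-2r=r-\tau .
\end{equation}

\begin{prop}\label{lines}
In this situation put $i_j=1$ if $\tau\leq2$, and $i_j=\lfloor c_j/2\rfloor$ if $\tau\geq3$. If $i_j(s-2)\geq c_j-1$ for each $j$, then $C$ is connected to an extremal curve.
\end{prop}

\begin{proof}
Choose $(p,M)$ general. Let $\cJ\subset\coo_C$ be the ideal of the divisor $C-\sum(m_j-i_j)L_j$. Since $L_j^2=2-s$, the sheaf $\cJ(1)$ has a filtration with quotients
$$\coo_{L_j}\big(i(s-2)-c_j+1\big),\qquad i_j\leq i<m_j .$$
These have nonnegative degree. So $\pi_*\cJ(1)$ is a globally generated subbundle of $\cA(1)$, and $H^0(\cJ(1))$ maps onto its fiber $J\subset A_K$ for every $K\supset M$.

For $\delta$ in a Zariski open neighborhood of $0$ in $H^0(\cJ(1))$, the sections $x+\delta,y,z,w$ embed $C$ as a curve $C_\delta$. These curves form a connected family in $H_{d,g}$. We use the initial pair \eqref{tworows} or \eqref{threerows}, according to the value of $\tau$. We will show that the set of $x'\in x+J$ for which $K$ is not good has codimension at least one for every $K$, and at least two if $K$ contains no chord through $p$. The bad pairs $(\delta,K)$ then have codimension at least two in $H^0(\cJ(1))\times\PP^1$. So all planes through $M$ are good for a general $C_\delta$, and Proposition \ref{criterion} gives the result.

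The local ring of $C\cap K$ at $P_j=L_j\cap K$ is $\C[u]/(u^{m_j+e_j})$. Here $e_j\leq d'$, and $e_j=0$ unless $C_\red$ is singular at $P_j$. The ideal $J$ is the direct sum of the ideals $J_j=(u^{i_j+e_j})$ of these rings, so
$$\dim J_j=m_j-i_j,\qquad\dim J_j^2\geq m_j-e_j-2i_j .$$
If $\tau\geq3$, then \eqref{cj} and \eqref{num} give $2i_j\leq r-\tau\leq n_1$. We distinguish three cases.

\emph{Case 1: $K$ contains no chord through $p$ that meets $C$ only on the lines $L_j$.} Then $y$ generates the local ring at each $P_j$, and separates $P_1$ from $P_2$ if there are two lines. So $J$ is a cyclic $\C[y]$-module. If $\tau\leq2$, then $\dim J\geq2r-2\geq r$, and both assertions follow from \eqref{cyc} and Lemma \ref{hankel}.

If $\tau\geq3$, then $\rho\leq d'\leq n_1$ and $\dim J\geq2r-(r-\tau)>r+n_2$. With one line, $\dim J^2\geq2r-2(r-\tau)=2\tau$. With two lines, one of the $e_j$ is zero, so $\dim J^2\geq r-(r-\tau)=\tau$. As $\tau\geq2n_2+1$, both assertions follow from Lemma \ref{terr}.

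\emph{Case 2: there is one line and $K$ contains a tangent chord through $p$ at $P_1$, or there are two lines and $p$ lies on the secant $P_1P_2$.} Then $\rho=r$, and $K$ is already good if $\tau\leq2$.

Let $\tau\geq3$, and let the chord be $y=0$. Then $\C[y]_{<n_0}$ maps isomorphically to $B$, and $A_K/B\cong\C[y]/(y^r)$ is generated by $x$. Let $\varepsilon\in B$ be the idempotent supported on the chord. Since $n_1\geq i_j$ and $e_j=0$, we have $y^{n_1}\varepsilon\in J$. Write $x^2\equiv hx$ modulo $B$, and take $x'=x+\lambda y^{n_1}\varepsilon$. Modulo $B$ we have $x'\equiv x$ and $x'^2\equiv(h+2\lambda y^{n_1})x$. So the determinant of $V\to A_K$ is a polynomial in $\lambda$ of degree exactly $n_2$, and $K$ is good for general $\lambda$.

\emph{Case 3: there are two lines and $K$ contains a tangent chord through $p$ at one of the $P_j$}, say $P_1$. Then $\rho=\lfloor m_1/2\rfloor$ and $e_2=0$. The ideal $J_2$ is cyclic over $\C[y]$, and $\zeta J_2=J_2$. If $\tau\leq2$, then $\rho+\dim\zeta J_2\geq1+(r-1)$, and Lemma \ref{hankel} applies. If $\tau\geq3$, then
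$$\rho\leq\frac{d-r}2\leq\frac d3-\frac12\leq n_1,\qquad
\rho+\dim J_2\geq\frac{r-1}2+r-\frac{r-\tau}2\geq r+n_2,$$
and $\dim J_2^2\geq\tau\geq2n_2+1$. So Lemma \ref{terr} applies to $J_2$. Either way, $V\to A_K$ is bijective for some $x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ lie on a smooth surface $S$ of degree $s$. Plane curves are ACM, so we may assume $d\geq2$ and $s\geq2$. We may replace $C$ with any member of $|C|$. If $s=2$, the general member is reduced and Theorem \ref{double} applies.

If $s=3$, we first arrange that the multiple components of $C$ are lines disjoint from the other components. Let $L_1,\dots,L_k$ be the lines on $S$ with $b_i=-C\cdot L_i>0$. They are disjoint, because the sum of two incident lines on $S$ is nef. The divisor $C'=C-\sum b_iL_i$ is effective or zero, and $C'\cdot L_i=0$. If another line $L$ had $C'\cdot L<0$, it would meet some $L_i$, and then $C'\cdot(L+L_i)<0$, which is impossible. Lines are the only negative curves on $S$, so $C'$ is nef. Nef divisors on a smooth cubic surface are base point free \cite{harb}. We can therefore move $C'$ to a reduced divisor disjoint from the $L_i$.

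Now let $s\geq3$, $r=r(C)$ and $\tau=3r-d$. If $r=1$, all planes through a general line $M$ are good, and Proposition \ref{criterion} applies. So assume $r\geq2$, and choose a chord of order $r$ through a general point.

Suppose $\tau\leq2$. By Propositions \ref{criterion} and \ref{alt} and Lemma \ref{excl}, we may assume that (i) holds and that the chord meets only lines. The surface $S$ contains finitely many lines, so (i) gives $s\geq d-r+2$. Then $s-2\geq c_j$ by \eqref{cj}, and Proposition \ref{lines} applies.

Suppose $\tau\geq3$. The chord meets only lines by \eqref{3r}. The inequality $\lfloor c_j/2\rfloor(s-2)\geq c_j-1$ is clear if $s\geq4$. It holds for $s=3$ because we have arranged that $c_j=0$. So Proposition \ref{lines} applies again.
\end{proof}

\begin{remark}
Unlike the theorem of \cite{LS}, our results are proved only in characteristic zero, which is needed for the differentiations of Section \ref{three}. The natural common extension of Theorems \ref{main} and \ref{double} would cover all locally planar curves, and we do not prove it. A multiple line on such a curve need not provide the sections used in Proposition \ref{lines}.
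\end{remark}

\begin{example}\label{ex}
The connection in Theorem \ref{main} cannot always be made inside one irreducible component. Let $L_1,L_2$ be skew lines on a smooth surface of degree $s\geq3$, and let $C=2L_1+2L_2+C'$ with $C'$ disjoint from both lines. Each $2L_j$ has genus $1-s\leq-2$, and every curve of degree two and such a genus is a double line. So every small deformation of $C$ contains two skew double lines. Their transversal through a general point violates $(*)$, and the points for which $(*)$ holds form an open set \cite{HLS}. By the theorem of \cite{HLS} quoted in the introduction, no irreducible component through $C$ contains an extremal curve.
\end{example}

\begin{corollary}\label{bil}
Suppose that a biliaison class has a minimal curve $C$ that is locally planar and contains no double line. Then every curve of the class is connected to an extremal curve.
\end{corollary}

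\begin{proof}
By Theorem \ref{known} we may assume that $C$ is not ACM. Let $s\geq2$ be the least degree of a surface containing $C$. By \cite[Theorem 2.3]{footnote}, it is enough to connect $C$ to an extremal curve by flat families lying on surfaces of degree $s$. The specialization of Theorem \ref{double} carries such a surface along with $C$, and it ends in the double plane $x^2=0$, which lies in the surface $x^s=0$. The curves of given degree and genus in the double plane form a connected family \cite{2h}, and this family contains the extremal multiple lines recalled in Section \ref{two}.
\end{proof}

\end{document}
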